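\documentclass[12pt]{article}

\usepackage{amssymb,amsfonts,amsthm,amsmath,latexsym}
\usepackage[a4paper, hmargin=2.5cm, vmargin={3cm, 3cm}]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\renewcommand{\phi}{\varphi}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\bC}{\mathbb C}
\newcommand{\bD}{\mathbb D}
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{A short proof of the growth theorem for\\
translation-invariant measures on entire functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Buhovsky, Gl\"ucksam, Logunov and Sodin proved that the slowest possible growth of a
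non-constant random entire function with a translation-invariant law is
$\log\log M_F(R)=(\log R)^{2+o(1)}$. We give short elementary proofs of both halves of
their theorem. The lower bound follows from the sub-mean value inequality and the
weak-type maximal inequality. The example is a limit of randomly shifted elliptic
functions, each obtained from the previous one by pushing half of the poles onto the
other half. The same arguments yield an exact integral test for the admissible rates of
growth.
\end{abstract}

\section{Introduction and main results}

Weiss~\cite{Weiss} discovered that a random entire function can be non-constant and yet
have a translation-invariant law, and he asked how slowly such a function can grow.
The answer was found by Buhovsky, Gl\"ucksam, Logunov and Sodin~\cite{BGLS}. The purpose
of this note is to give a simple self-contained proof of their main theorem.

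\subsection{}
We equip the space $\cE$ of entire functions with the topology of locally uniform
convergence. Its Borel sigma-algebra is generated by the evaluations $F\mapsto F(z)$.
A Borel probability measure $\la$ on $\cE$ is {\em translation-invariant} if it is
preserved by all the maps $\tau_w\colon F\mapsto F(\,\cdot+w)$, $w\in\bC$, and is
{\em non-trivial} if $\la$-a.e.\ function is non-constant.

We write $M_F(R)=\max_{|z|\le R}|F(z)|$. The open unit disk is $\bD$, the area is $A$, and
the expectation is $\bE$. The constants hidden in the sign $\lesssim$ are absolute; those
in $O(\cdot)$ may depend on $F$ and on other fixed data.

\subsection{}
Here is the result that we reprove.

\begin{theorem}[{\cite[Theorem~1]{BGLS}}]\label{thm1} \mbox{}

\smallskip\noindent{\rm (A)} If $\la$ is a non-trivial translation-invariant probability
measure on $\cE$, then $\la$-a.e.\ $F$ satisfies
\[
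\lim_{R\to\infty}\frac{\log\log M_F(R)}{\log^{2-\e}R}=+\infty
\qquad\text{for all }\e>0\,.
\]

\smallskip\noindent{\rm (B)} For some non-trivial translation-invariant probability
measure $\la$ on $\cE$, $\la$-a.e.\ $F$ satisfies
\[
\lim_{R\to\infty}\frac{\log\log M_F(R)}{\log^{2+\e}R}=0
\qquad\text{for all }\e>0\,.
\]
\end{theorem}

\subsubsection{}\label{sec-radii}
In~\cite{BGLS}, part (A) is reduced, by ergodic decomposition and the pointwise ergodic
theorem, to an estimate for frequently oscillating subharmonic functions, which is then
proved by a multi-scale selection of squares. Gl\"ucksam~\cite{G2, G3} found the sharp
form of that estimate, using a stopping-time argument inspired by Jones and
Makarov~\cite{JM}, and deduced that the lower limit in (A) is positive when $\e=0$.

We need neither the reduction nor the estimate, and we get a little more:
{\em part {\rm (A)} holds with $\e=0$}. For a non-constant $F\in\cE$ and $k\ge1$, let
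\[
R_k=\min\bigl\{|z|\colon \log|F(z)|\ge 2^k\bigr\}\,,\qquad
x_k=1-\frac{R_k}{R_{k+1}}
\]
($x_k=0$ if $R_{k+1}=0$). The radii $R_k$ are finite and non-decreasing, and they tend to
infinity. Fast growth of $F$ means that the relative gaps $x_k$ are small. Put
\[
p_k=\la\bigl\{F\colon 2^{k-1}\le\log|F(0)|<2^{k+1}\bigr\}\,.
\]
No function belongs to more than two of these sets, so $\sum_k p_k\le2$.

\begin{lemma}\label{lemma-gaps}
If $\la$ is non-trivial and translation-invariant, then
$\la\{x_k>s\}\le 36\,p_k/s^2$ for all $k\ge1$ and $s>0$.
\end{lemma}

The lemma combines Wiener's maximal inequality~\cite{Wiener} with an observation of
Domar~\cite{Domar}: on a disk where a subharmonic function does not exceed twice its value at
the center, it is comparable to that value on a fixed portion of the area.
Domar's observation, with similar radii, is used in~\cite[Section~4]{BGLS} for another
purpose, the tails of $|F(0)|$. The maximal function also enters one of the steps
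of~\cite{G2}.

\subsubsection{}
The proof of part (B) in~\cite{BGLS} glues together subharmonic weights, solves a sequence
of $\bar\partial$-equations with H\"ormander's estimates, and applies a Krylov--Bogolyubov
compactness argument to the resulting entire function. A construction that works for every
free probability-preserving action of $\bC$, with the exponent $3+\e$, is given
in~\cite{G1}.

We start instead from the fact that a uniformly shifted elliptic function already has a
translation-invariant law. Its only defect is its poles. We push half of them along
segments onto the other half. This gives a function that is periodic with respect to a
sublattice of index two and is very close to the previous one away from the segments.
After infinitely many repetitions no poles are left. The only analytic tools are
Cauchy's inequalities and the maximum principle.

Pole pushing is due to Runge~\cite{Runge}, and its quantitative use goes back to Keldysh
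(see~\cite{Mergelyan}). Runge's theorem underlies Weiss' original construction. The scheme
of exceptional corridors with summable relative widths $\e_n$, the $n$th of which costs a
factor $e^{C/\e_n}$ in $\log M_F$, comes from~\cite{BGLS}. Sending all lattice points to
infinity in a stationary way is also in the spirit of Tsirelson's
example~\cite{Tsirelson}.

\subsection{}
The two proofs match exactly. With a short additional computation, which is not needed
for Theorem~\ref{thm1}, they close the gap between (A) and (B).

\begin{theorem}\label{thm2}
Let $\phi\colon[1,\infty)\to(0,\infty)$ be non-decreasing. A non-trivial
translation-invariant probability measure $\la$ on $\cE$ such that, for $\la$-a.e.\ $F$,
\[
\log\log M_F(R)=O\bigl(\phi(\log R)\bigr),\qquad R\to\infty\,,
\]
exists if and only if $\displaystyle\int_1^\infty\frac{t\,{\rm d}t}{\phi(t)}<\infty$.
\end{theorem}

As far as we know, this statement is new. Ivrii and Kreitner~\cite{IK} recently showed that
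the same integral governs conformally invariant measures on holomorphic functions in the
disk. There it applies to $\log M_F$ as a function of the hyperbolic radius. Their proof
uses a gradient flow and infinite Riemann surfaces. The final application of Hardy's
inequality in our Section~\ref{sec-nec} is the same as theirs.

\section{Proof of Lemma~\ref{lemma-gaps} and Theorem~1A}

\subsection{The maximal inequality}
For completeness, we include the standard proof of Wiener's inequality.

\begin{lemma}\label{lemma-max}
Let $\la$ be translation-invariant, let $\cX\subset\cE$ be a Borel set, and let
$E(F)=\{z\colon\tau_zF\in\cX\}$. Then, for every $t>0$,
\[
\la\bigl\{F\colon A(E(F)\cap r\bD)>t A(r\bD)\ \text{for some } r>0\bigr\}
\le\frac{9\,\la(\cX)}{t}\,.
\]
\end{lemma}

\noindent{\em Proof}:
Fix $T,L>0$. Let $Y(F)$ be the open set formed by the centers of the disks $D$ of radius
less than $T$ with $A(E(F)\cap D)>tA(D)$. By Vitali's covering lemma, each compact subset of
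$Y(F)\cap L\bD$ is covered by the threefold dilations of finitely many disjoint such disks
centered in $L\bD$. Hence
\[
A\bigl(Y(F)\cap L\bD\bigr)\le\frac9t\,A\bigl(E(F)\cap(L+T)\bD\bigr)\,.
\]
Integrate in $F$. By Fubini's theorem and invariance,
$L^2\la\{F\colon 0\in Y(F)\}\le 9t^{-1}(L+T)^2\la(\cX)$. Let $L\to\infty$ and then
$T\to\infty$. \hfill $\Box$

\subsection{Proof of Lemma~\ref{lemma-gaps}}
Let $u=\log|F|$ and $E=\{2^{k-1}\le u<2^{k+1}\}$, and suppose that $x_k>s$. Take a point $z$
with $|z|=R_k$ and $u(z)\ge2^k$. The open disk $D$ with center $z$ and radius
$R_{k+1}-R_k=x_kR_{k+1}$ lies in $R_{k+1}\bD$, where $u<2^{k+1}$. Since $u$ is
subharmonic,
\[
2^k\le\frac1{A(D)}\int_Du\,{\rm d}A\le 2^{k-1}+2^{k+1}\,\frac{A(E\cap D)}{A(D)}\,.
\]
Therefore,
\[
A(E\cap R_{k+1}\bD)\ge\tfrac14A(D)>\tfrac14s^2A(R_{k+1}\bD)\,.
\]
Lemma~\ref{lemma-max} with $t=s^2/4$ bounds the probability of this by $36\,p_k/s^2$.
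\hfill $\Box$

\subsection{Proof of Theorem~1A}
Put $S_n=x_1+\ldots+x_n$. By Lemma~\ref{lemma-gaps} and the Borel--Cantelli lemma, for
$\la$-a.e.\ $F$ we have $x_k\le\frac12$ for all large $k$. Then
$\log(R_{k+1}/R_k)=-\log(1-x_k)\le2x_k$ for all large $k$, and so
\begin{equation}\label{eq-RS}
\log R_{n+1}\le2S_n+O(1)\,.
\end{equation}
Fix $\delta>0$ and let $y_k=\max(x_k-\delta/\sqrt k,\,0)$. By Lemma~\ref{lemma-gaps},
\[
\bE\sum_{k\ge1}\frac{y_k}{\sqrt k}
\le\sum_{k\ge1}\frac1{\sqrt k}\int_{\delta/\sqrt k}^\infty\frac{36\,p_k}{s^2}\,{\rm d}s
=\frac{36}\delta\sum_{k\ge1}p_k<\infty\,.
\]
So $\sum y_k/\sqrt k$ converges a.e., and then $y_1+\ldots+y_n=o(\sqrt n)$ by Kronecker's
lemma. Hence $S_n\le2\delta\sqrt n+o(\sqrt n)$. Letting $\delta\to0$ along a sequence and
using~\eqref{eq-RS}, we get $\log R_{n+1}=o(\sqrt n)$ a.e. Finally, for
$R_n\le R<R_{n+1}$,
\[
\frac{\log\log M_F(R)}{\log^2R}\ge\frac{n\log2}{\log^2R_{n+1}}\to+\infty\,,
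\qquad n\to\infty\,.
\]
This is part (A) with $\e=0$, which implies it for every $\e>0$. \hfill $\Box$

\section{Removing half of the poles of an elliptic function}

\subsection{Notation}
Let $a_n=(1+{\rm i})^n$, and let $\Lambda_n=a_n(\bZ+{\rm i}\bZ)$. This is a square lattice
of mesh $|a_n|=2^{n/2}$, and it is the disjoint union of $\Lambda_{n+1}$ and
$\Lambda_{n+1}+a_n$. The poles will travel along the union of segments
\[
\Gamma_n=\Lambda_{n+1}+[0,a_n]\ \supset\ \Lambda_n\,.
\]
Let $\cR$ be the space of rational functions that are $O(|z|^{-3})$ at infinity.
For $g\in\cR$, put
\[
\|g\|_r=\sup_{|z|\ge r}|g(z)|\,,\qquad P_ng(z)=\sum_{w\in\Lambda_n}g(z-w)\,.
\]
The function $P_ng$ is meromorphic and $\Lambda_n$-periodic. If $\|g\|_r<\infty$, the
maximum principle for $z^3g(z)$ gives $|g(z)|\le\|g\|_r\,(r/|z|)^3$ for $|z|\ge r$.
Hence, if $r\le|a_n|$ and $\dist(z,\Lambda_n)\ge r$, then
\begin{equation}\label{eq-P}
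|P_ng(z)|\le\|g\|_r\sum_{w\in\Lambda_n}\min\Bigl(1,\frac{|a_n|^3}{|z-w|^3}\Bigr)
\lesssim\|g\|_r\,.
\end{equation}

\subsection{One step of a pole}

\begin{lemma}\label{lemma-step}
Let $g\in\cR$ satisfy $\|g\|_r\le2^N$ with an integer $N\ge1$, and let $|h|\le r$.
Then there is $g^*\in\cR$ such that
\[
\|g^*\|_r\le2^{4N}\qquad\text{and}\qquad\|g(\,\cdot-h)-g^*\|_{4r}\le2^{-N}\,.
\]
\end{lemma}

\noindent{\em Proof}:
For $|z|\ge2r$ we have $|g(z-h)|\le2^N$. By Cauchy's inequalities, in this region
\[
g(z-h)=\sum_{j\ge3}c_j\,(r/z)^j\,,\qquad|c_j|\le2^{N+j}\,.
\]
Let $g^*$ be the sum of the terms with $j\le2N$. Then $\|g^*\|_r\le2^{3N+1}\le2^{4N}$.
For $|z|\ge4r$, the other terms contribute at most
$\sum_{j>2N}2^{N+j}4^{-j}=2^{-N}$. \hfill $\Box$

\subsection{Main Lemma}

\begin{lemma}\label{lemma-half}
Let $m\ge4$ and $N\ge1$ be integers, let $r=|a_n|/m$, and let $g\in\cR$ satisfy
$\|g\|_r\le2^N$. Then there is $\tilde g\in\cR$ such that $\|\tilde g\|_r\le2^{5^mN}$ and
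\[
|P_ng(z)-P_{n+1}\tilde g(z)|\lesssim2^{-N}\qquad\text{whenever }
\dist(z,\Gamma_n)\ge4r\,.
\]
\end{lemma}

\noindent{\em Proof}:
Put $h=a_n/m$ and $f_0=g$. Applying Lemma~\ref{lemma-step} $m$ times, we get
$f_1,\ldots,f_m\in\cR$ such that
\[
\|f_k\|_r\le2^{4^kN}\,,\qquad \|e_k\|_{4r}\le2^{-4^kN}\,,\qquad\text{where }
e_k=f_k(\,\cdot-h)-f_{k+1}\,.
\]
Let $\tilde g=g+f_m$. Then $\|\tilde g\|_r\le2^N+2^{4^mN}\le2^{5^mN}$. With
$\zeta_k=(m-1-k)h\in[0,a_n]$, we have the telescoping sum
\[
g(z)+g(z-a_n)-\tilde g(z)=f_0(z-mh)-f_m(z)=\sum_{k=0}^{m-1}e_k(z-\zeta_k)\,.
\]
Apply $P_{n+1}$ to this identity. The first two terms on the left together give $P_ng$, so
\[
P_ng(z)-P_{n+1}\tilde g(z)=\sum_{k=0}^{m-1}(P_{n+1}e_k)(z-\zeta_k)\,.
\]
If $\dist(z,\Gamma_n)\ge4r$, then $\dist(z-\zeta_k,\Lambda_{n+1})\ge4r$ for each $k$.
Since $4r\le|a_{n+1}|$, estimate~\eqref{eq-P} shows that the last sum is
$\lesssim\sum_k2^{-4^kN}\lesssim2^{-N}$ in absolute value. \hfill $\Box$

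\section{Proof of Theorem~1B}\label{sec-B}

Let $m_n=\lceil n\log^2(n+1)\rceil$ and $r_n=|a_n|/m_n$. Up to and including
estimate~\eqref{eq-growth}, we use only the following properties of the positive integers
$m_n$:
\begin{equation}\label{eq-m}
m_n\le m_{n+1}\,,\qquad\sum_n\frac1{m_n}<\infty\,,\qquad
r_n\ \text{eventually increases to }\infty\,.
\end{equation}
Fix $\ell$ such that $\sum_{n\ge\ell}1/m_n<\frac1{100}$ and
$1\le r_\ell\le r_{\ell+1}\le\ldots$\,. Below, $n\ge\ell$.

\subsection{Random elliptic functions}
Let $N_\ell$ be a positive integer, to be chosen in Section~\ref{sec-nontriv}, and let
$N_{n+1}=5^{m_n}N_n$. We define functions $g_n\in\cR$ with $\|g_n\|_{r_n}\le2^{N_n}$ by
taking $g_\ell(z)=z^{-3}$ and $g_{n+1}=\tilde g_n$, the function given by
Lemma~\ref{lemma-half} with $m=m_n$ and $N=N_n$. The bound passes from $n$ to $n+1$ because
$r_{n+1}\ge r_n$.

Let $\xi_\ell$ be uniformly distributed in a fundamental square of $\Lambda_\ell$. Let
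$\xi_{n+1}$ be $\xi_n$ or $\xi_n+a_n$, according to an independent toss of a fair coin.
If $Q$ is a fundamental domain of $\Lambda_n$, then the disjoint union $Q\cup(Q+a_n)$ is one
of $\Lambda_{n+1}$. So, by induction, $\xi_n$ is uniformly distributed modulo $\Lambda_n$.
Put
\[
F_n(z)=(P_ng_n)(z+\xi_n)=(P_ng_n)(z+\xi_{n+1})\,.
\]

\subsection{Convergence}
Let $B_n$ be the event that $\dist(\xi_{n+1},\Gamma_n)<5r_n$. Dividing the area of the
$5r_n$-neighbourhood of $[0,a_n]$ by that of the torus $\bC/\Lambda_{n+1}$, we get
\[
\bP(B_n)\le\frac{10r_n|a_n|+25\pi r_n^2}{2|a_n|^2}\le\frac6{m_n}\,,
\qquad\text{whence}\quad\sum_{n\ge\ell}\bP(B_n)<\frac12\,.
\]
If $B_n$ does not occur and $|z|\le r_n$, then $z+\xi_{n+1}$ is at distance at least $4r_n$
from $\Gamma_n$, and hence from $\Lambda_n$. By~\eqref{eq-P} and Lemma~\ref{lemma-half},
\[
|F_n(z)|\lesssim2^{N_n}\qquad\text{and}\qquad|F_{n+1}(z)-F_n(z)|\lesssim2^{-N_n}\,.
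\]
Almost surely, only finitely many of the events $B_n$ occur. Since $r_n\uparrow\infty$, the
functions $F_n$ then converge locally uniformly to an entire function $F$. Moreover, if none
of $B_n,B_{n+1},\ldots$ occurs, then
\begin{equation}\label{eq-F}
|F-F_n|\lesssim2^{-N_n}\quad\text{and}\quad|F|\lesssim2^{N_n}
\qquad\text{on }\{|z|\le r_n\}\,.
\end{equation}

\subsection{Invariance and non-triviality}\label{sec-nontriv}
Since $\xi_n$ is uniform modulo $\Lambda_n$, the joint law of
$F_n(z_1+w),\ldots,F_n(z_j+w)$ does not depend on $w$, for any points $z_1,\ldots,z_j$. This
property survives the almost sure limit, so the law of $F$ is translation-invariant.

The poles of $G=P_\ell g_\ell$ are exactly the points of $\Lambda_\ell$, and
$r_\ell\notin\Lambda_\ell$. Thus $G(\,\cdot+r_\ell)-G$ has a pole at the origin, and so it
has at most countably many zeros. Hence there is $\eta>0$, not depending on $N_\ell$, such
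that $|F_\ell(r_\ell)-F_\ell(0)|>2\eta$ with probability greater than $\frac12$. With
probability greater than $\frac12$, none of the events $B_n$ occurs. In that case
\eqref{eq-F} gives $|F-F_\ell|<\eta$ on $\{|z|\le r_\ell\}$, once we fix $N_\ell$ large
enough. Consequently, $F(r_\ell)\ne F(0)$ with positive probability.

Let $\la$ be the law of $F$ conditioned on $F$ being non-constant. The set of non-constant
functions is invariant under translations, so $\la$ is a non-trivial translation-invariant
probability measure.

\subsection{Growth}
We have $\log N_n\le\log N_\ell+nm_n\log5$, and $\log5<2$. By~\eqref{eq-F}, for
$\la$-a.e.\ $F$ and all large $n$,
\begin{equation}\label{eq-growth}
\log\log M_F(r_n)\le2nm_n\,.
\end{equation}
Given a large $R$, choose $n$ with $r_{n-1}<R\le r_n$. For our choice of $m_n$, we have
$n\lesssim\log R$, and therefore
\[
\log\log M_F(R)\lesssim n^2\log^2n\lesssim(\log R)^2(\log\log R)^2\,.
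\]
This proves part (B) and completes the proof of Theorem~\ref{thm1}. \hfill $\Box$

\section{Proof of Theorem~\ref{thm2}}

\subsection{Necessity}\label{sec-nec}
Let $\la$ be a measure with the stated property. By~\eqref{eq-RS}, for $\la$-a.e.\ $F$ we
have $S_n\to\infty$ and $\log R_n\le3S_n$ for large $n$. Also,
$n\log2\le\log\log M_F(R_n)=O(\phi(\log R_n))$. So there are an integer $K\ge1$ and a set
$\cX$ with $\la(\cX)>0$ on which $S_n\ge1$ and $n\le K\phi(3S_n)$ for all $n\ge K$.

By Lemma~\ref{lemma-gaps},
$\bE x_k\le\int_0^\infty\min(1,36p_k/s^2)\,{\rm d}s=12\sqrt{p_k}$. Put
\[
\sigma_n=\sqrt{p_1}+\ldots+\sqrt{p_n}\,,\qquad b=36/\la(\cX)\,.
\]
The mean value of $3S_n$ over $\cX$ is at most $b\sigma_n$, so for each $n$ some $F\in\cX$
has $3S_n\le b\sigma_n$. It follows that $\phi(b\sigma_n)\ge n/K$ for $n\ge K$. In
particular, $\sigma_n\to\infty$, and
\[
\int_{b\sigma_K}^\infty\frac{t\,{\rm d}t}{\phi(t)}
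=\sum_{n\ge K}\int_{b\sigma_n}^{b\sigma_{n+1}}\frac{t\,{\rm d}t}{\phi(t)}
\le Kb^2\sum_{n\ge K}\frac{\sigma_{n+1}}n\,\sqrt{p_{n+1}}\,.
\]
The last series converges by the Cauchy--Schwarz inequality and Hardy's inequality
$\sum(\sigma_n/n)^2\le4\sum p_n$ (see~\cite[Theorem~326]{HLP}). \hfill $\Box$

\subsection{Sufficiency}
Suppose that the integral converges. Define
\[
\frac1{\mu_n}=\int_{10}^\infty e^{-n/t}\,\frac{{\rm d}t}{\phi(t)}\,,\qquad
m_n=\lceil\mu_n\rceil\,,\qquad r_n=\frac{2^{n/2}}{m_n}\,.
\]
Since $\sum_{n\ge1}e^{-n/t}\le t$, we have $\sum1/\mu_n<\infty$. Next,
$\mu_n\le\mu_{n+1}\le e^{1/10}\mu_n$ and $\sqrt2>e^{3/10}$, so $r_{n+1}\ge e^{1/5}r_n$ for
large $n$. Thus~\eqref{eq-m} holds, and Section~\ref{sec-B} provides a non-trivial
translation-invariant measure satisfying~\eqref{eq-growth}.

Restricting the integral to $[n/12,n/6]$, we see that $nm_n\lesssim\phi(n/6)$ for large $n$.
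If $r_{n-1}<R\le r_n$ and $n$ is large, then $\log R\ge n/6$, and~\eqref{eq-growth} gives
$\log\log M_F(R)\lesssim\phi(\log R)$. \hfill $\Box$

\end{document}
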